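# Two-step reweighted ℓ₁ minimization beats the weak threshold: a short proof by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khajehnejad, Xu, Avestimehr and Hassibi showed that one round of reweighting strictly improves the weak threshold of ℓ₁ minimization for sparse Gaussian signals. The existing proof rests on two Grassmann-angle computations and on asymptotics of order statistics. We give a short proof that uses only the defining property of the threshold and the textbook bounds on singular values of Gaussian matrices. The key step averages the optimality condition over a few extra random signs, which turns exact recovery into stable recovery. The proof covers every aspect ratio, every weight greater than 1, and every amplitude distribution with mass arbitrarily near zero. A separate short argument, using Gordon's escape theorem, removes the assumption on the amplitudes altogether.

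## 1. Background and results

Fix $\delta\in(0,1)$. Let $A$ be an $m\times n$ matrix with independent $N(0,1)$ entries, where $m/n\to\delta$. "With high probability" (w.h.p.) means with probability tending to 1. Deterministic vectors and sets may depend on $n$, which is always taken to be large. We write $w_S$ for the vector $w$ with its entries outside $S$ set to zero.

Let $x\in\mathbb R^n$ have support $K$ of size $k$, and fix a weight $\omega>1$. The algorithm of [1], a two-step form of reweighted ℓ₁ minimization [5], is as follows.

1. Let $\hat x$ minimize $\|z\|_1$ subject to $Az=Ax$.
2. Let $L$ index the $k$ entries of $\hat x$ that are largest in magnitude.
3. Minimize $F(z)=\|z_L\|_1+\omega\|z_{L^c}\|_1$ subject to $Az=Ax$.

We say that the algorithm *recovers* $x$ if $x$ is the unique minimizer in step 3, however ties are broken in steps 1 and 2.

The benchmark is the Donoho–Tanner weak threshold $\mu=\mu_W(\delta)\in(0,\delta)$ [6, 7, 8]. Its defining property is the following.

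> **(T)** For deterministic $x$, step 1 has the unique solution $x$ w.h.p. if $\limsup k/n<\mu$. It fails to do so w.h.p. if $\liminf k/n>\mu$.

### Previous results

The main theorem of [1] (Theorem 3) says that, for some $\epsilon_0>0$ and some $\omega$, the algorithm w.h.p. recovers a signal with $(1+\epsilon_0)\mu n$ independent Gaussian nonzero entries. It assumes that a stability bound $\zeta(\epsilon_0)$ tends to zero and that a weighted threshold $\delta_c$ is less than $\delta$. Both hypotheses are checked numerically at $\delta=0.555$.

Xu and Tang [2] proved a scaling law for the stability of ℓ₁ minimization that gives the first hypothesis. The journal version [3] states the theorem without either hypothesis. Both papers also treat amplitude densities with a nonzero derivative of some order at the origin.

The simplest previous proof that I know is the one in [3]. It needs:

- a Grassmann-angle proof of the scaling law;
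- the Grassmann-angle computation of weighted thresholds (see [9]), together with their continuity;
- concentration for sums of order statistics;
- a union bound over the possible sets $L$, since $L$ depends on $A$ (this step is spelled out in [4]).

### What is new

**Theorem 1.** *Fix $\delta\in(0,1)$ and $\omega>1$. Let $X$ be a real random variable with $\mathbb P(X=0)=0$ and $\mathbb P(|X|\le a)>0$ for every $a>0$. There is $\varepsilon>0$ with the following property. If $x$ is independent of $A$ and has $k\le(\mu+\varepsilon)n$ nonzero entries, which are independent copies of $X$, then the algorithm recovers $x$ w.h.p.*

Taking $X$ Gaussian and $\epsilon_0=\varepsilon/\mu$ gives the main theorem of [1], without its two hypotheses and for every $\omega>1$. Theorem 1 also covers the distributions treated in [2, 3].

The main contribution is the proof, which occupies Sections 2 and 3 and uses none of the four ingredients above. It does not even need a formula for $\mu$. An averaging argument (Lemma 3) replaces the scaling law, and a triangle inequality replaces the weighted thresholds.

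Section 4 is independent of Section 3 and proves a further result.

**Theorem 2.** *Fix $\delta\in(0,1)$ and $\omega>1$. There is $\varepsilon>0$ such that every deterministic $x$ with $k\le(\mu+\varepsilon)n$ is recovered w.h.p.*

This includes signals whose nonzero entries all have the same magnitude. For those signals, [1, Section VII] asserts that the method gives no improvement, and Xu and Cho [4] obtained an improvement by changing the measurement matrix. To my knowledge Theorem 2 is new. For distribution-independent gains by a different algorithm, approximate message passing, see [10].

## 2. Two deterministic inequalities

For a sign pattern $s\in\{0,\pm1\}^n$ with support $S$, put
$$D_s(w)=\langle s,w\rangle+\|w_{S^c}\|_1 .$$
This is the one-sided derivative of the ℓ₁ norm in direction $w$, at any vector with sign pattern $s$. Let $\sigma$ be the sign pattern of $x$.

**A small error gives a good support estimate.** Put $h=\hat x-x$. For every $b>0$,
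$$|K\setminus L|\le\#\{i\in K:|x_i|<b\}+\|h\|_1/b.\tag{1}$$

Indeed, $K\setminus L$ and $L\setminus K$ have the same size, so the choice of $L$ gives
$$\|\hat x_{K\setminus L}\|_1\le\|\hat x_{L\setminus K}\|_1=\|h_{L\setminus K}\|_1.$$
Hence $\|x_{K\setminus L}\|_1\le\|h_{K\setminus L}\|_1+\|h_{L\setminus K}\|_1\le\|h\|_1$. So at most $\|h\|_1/b$ indices in $K\setminus L$ have $|x_i|\ge b$, which proves (1).

**The gain from reweighting.** For every $w\in\mathbb R^n$,
$$F(x+w)-F(x)\ \ge\ D_\sigma(w)+(\omega-1)\Big(\|w_{K^c}\|_1-\sqrt{2|K\setminus L|}\,\|w\|_2\Big).\tag{2}$$

To see this, write $F(z)=\|z\|_1+(\omega-1)\|z_{L^c}\|_1$. Convexity gives $\|x+w\|_1-\|x\|_1\ge D_\sigma(w)$. The triangle inequality gives
$$\|(x+w)_{L^c}\|_1-\|x_{L^c}\|_1\ge\|w_{K^c\cap L^c}\|_1-\|w_{K\setminus L}\|_1=\|w_{K^c}\|_1-\|w_{K\triangle L}\|_1 .$$
Now apply Cauchy–Schwarz on $K\triangle L$, which has $2|K\setminus L|$ elements.

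Inequality (1) is a form of [1, Lemma 1]. Estimates like (2) are standard for weighted ℓ₁ minimization; see [11]. Both inequalities are deterministic, so the dependence of $L$ on $A$ will not matter.

## 3. Proof of Theorem 1

### 3.1 Exact recovery implies stability

**Lemma 3 (averaging).** *Fix $\varepsilon,\eta>0$. Let $s$ be a deterministic sign pattern whose support $S$ has size at most $(\mu-2\varepsilon)n$. Then w.h.p.*
$$D_s(w)\ge\varepsilon\|w_{S^c}\|_1-\eta\|w\|_1\qquad\text{for all }w\in\ker A.$$

*Proof.* Extend $s$ to a pattern $s'$ by choosing $\lceil\varepsilon n\rceil$ positions outside $S$ uniformly at random and giving them independent uniform signs. Call $s'$ *good* if $D_{s'}\ge0$ on $\ker A$. This holds whenever step 1 recovers the vector $s'$.

Let $p(A)$ be the probability, over the extension only, that $s'$ is not good. Since $s'$ has at most $(\mu-\varepsilon)n+1$ nonzero entries, (T) gives $\mathbb E\,p(A)\to0$. By Markov's inequality, $p(A)\le\eta$ w.h.p.

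Fix such an $A$ and any $w\in\ker A$. We have $D_{s'}(w)\ge0$ when $s'$ is good, and $D_{s'}(w)\ge-\|w\|_1$ always. On the other hand, each $i\notin S$ is chosen with probability at least $\varepsilon$, and its term $|w_i|$ is then replaced by a term of mean zero. Therefore
$$-\eta\|w\|_1\ \le\ \mathbb E_{s'}D_{s'}(w)\ \le\ D_s(w)-\varepsilon\|w_{S^c}\|_1.\qquad\blacksquare$$

### 3.2 Null vectors are spread out

We use the standard singular value bounds [12, Theorem II.13]. For an $m\times j$ standard Gaussian matrix $G$ and $u>0$, each of the events
$$\|G\|>\sqrt m+\sqrt j+u,\qquad s_{\min}(G)<\sqrt m-\sqrt j-u\quad(\text{for } j\le m)$$
has probability at most $e^{-u^2/2}$. The next lemma follows by the usual device of splitting off the large coordinates, as in [13].

**Lemma 4.** *For $0<\kappa<\delta$ there is $c>0$ such that, for any deterministic $K$ with $|K|\le\kappa n$, w.h.p.*
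$$\|w_{K^c}\|_1\ge c\sqrt n\,\|w\|_2\qquad\text{for all }w\in\ker A.$$

*Proof.* Put $\gamma=(\sqrt\delta-\sqrt\kappa)/3$. Choose $\beta\in(0,1)$ so small that $\sqrt\delta-\sqrt{\kappa+\beta}>2\gamma$ and $\beta\log(e/\beta)<\gamma^2/2$.

There are at most $(e/\beta)^{\beta n}$ sets $J\supseteq K$ with $|J\setminus K|\le\beta n$. For each of them, the columns of $A$ indexed by $J$ have least singular value at least $\gamma\sqrt n$, except with probability at most $e^{-\gamma^2n/2}$. So w.h.p. this holds for all such $J$, and also $\|A\|\le3\sqrt n$.

Given $w\in\ker A$, put $\theta=\|w_{K^c}\|_1/(\beta n)$ and $J=K\cup\{i:|w_i|>\theta\}$. Then $|J\setminus K|\le\beta n$, so
$$\gamma\sqrt n\,\|w_J\|_2\le\|Aw_J\|_2=\|Aw_{J^c}\|_2\le3\sqrt n\,\|w_{J^c}\|_2.$$
Also $\|w_{J^c}\|_2^2\le\theta\|w_{K^c}\|_1=\|w_{K^c}\|_1^2/(\beta n)$. Together these give $\|w\|_2\le(1+3/\gamma)\|w_{K^c}\|_1/\sqrt{\beta n}$. ∎

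### 3.3 Completing the proof

We follow the plan of [1]: set aside the smallest entries of $x$, show that $L$ is close to $K$, and deduce exact recovery.

**Constants.** Take $c$ from Lemma 4 with $\kappa=(\mu+\delta)/2$. Choose $b>0$ with $\mathbb P(|X|<b)<c^2/16$, and put $a=bc^3/256$. Finally, choose $\varepsilon>0$ with
$$\mu+\varepsilon\le\kappa,\qquad 8\varepsilon<\mu\,\mathbb P(|X|\le a),\qquad 8\sqrt\varepsilon<(\omega-1)c.$$

**The signal.** Let $S\subseteq K$ index the $\min\{k,\lfloor(\mu-2\varepsilon)n\rfloor\}$ entries of $x$ that are largest in magnitude. Let $s$ be the sign pattern of $x_S$, and put $T=K\setminus S$. Then $|T|\le4\varepsilon n$.

The set $T$ is empty unless $k\ge\mu n/2$. In that case, by the law of large numbers, w.h.p. at least $4\varepsilon n$ nonzero entries have magnitude at most $a$, and so every entry in $T$ does. Applying the law of large numbers to the entries below $b$ as well, we have w.h.p.
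$$\|x_T\|_1\le4\varepsilon an,\qquad\#\{i\in K:|x_i|<b\}\le c^2n/16.\tag{3}$$

**The matrix.** Condition on $x$, which is independent of $A$. By Lemma 4, w.h.p. every $w\in\ker A$ satisfies
$$\|w_{S^c}\|_1\ge\|w_{K^c}\|_1\ge c\sqrt n\,\|w\|_2\ge c\|w\|_1.\tag{4}$$
Lemma 3 with $\eta=c\varepsilon/2$ then gives, w.h.p.,
$$D_s(w)\ge\tfrac12c\varepsilon\|w\|_1\qquad\text{for all }w\in\ker A.\tag{5}$$
The rest of the proof is deterministic, given (3)–(5).

**The first program.** Let $h=\hat x-x\in\ker A$. On $S$ we have $|x_i+h_i|-|x_i|\ge s_ih_i$. Off $S$ we have $|x_i+h_i|-|x_i|\ge|h_i|-2|x_i|$. Summing these, and using (3) and (5), gives
$$0\ge\|\hat x\|_1-\|x\|_1\ge D_s(h)-2\|x_T\|_1\ge\tfrac12c\varepsilon\|h\|_1-8\varepsilon an .$$
The factor $\varepsilon$ cancels, leaving $\|h\|_1\le16an/c=bc^2n/16$. By (1) and (3),
$$|K\setminus L|\le c^2n/8.\tag{6}$$

**The second program.** Let $w\in\ker A$ be nonzero. The patterns $\sigma$ and $s$ differ only on $T$, and $D_s(w)\ge0$ by (5). Hence
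$$D_\sigma(w)\ge D_s(w)-2\|w_T\|_1\ge-4\sqrt{\varepsilon n}\,\|w\|_2.$$
Substituting this bound, (4) and (6) into (2), we obtain
$$F(x+w)-F(x)\ge\Big(-4\sqrt\varepsilon+(\omega-1)\big(c-\tfrac c2\big)\Big)\sqrt n\,\|w\|_2>0.$$
So $x$ is the unique minimizer in step 3. This proves Theorem 1. ∎

## 4. Arbitrary amplitudes: proof of Theorem 2

This section is not needed for Theorem 1. It combines (1) and (2) with two further standard facts. Let $g\sim N(0,1)$, and put $q(u)=\mathbb E(|g|-u)_+^2$. The function $q$ is strictly decreasing on $[0,\infty)$, and $q(0)=1$.

**The threshold formula** ([7]; [8, Theorem II and Proposition 4.5]). The weak threshold satisfies
$$\delta=\min_{t\ge0}\big\{\mu(1+t^2)+(1-\mu)q(t)\big\}.$$
Fix a minimizer $t$. It is positive, because the value at $0$ is $1>\delta$. For $k\le(\mu+\varepsilon)n$ and $u\ge0$, it follows that
$$k(1+t^2)+(n-k)q(u)\le n\big[\delta-(1-\mu)(q(t)-q(u))+\varepsilon(1+t^2)\big].\tag{7}$$

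**Gordon's escape theorem** ([14]; [15, Theorem 9.21]). Let $U$ be a nonempty compact subset of the unit sphere, and let $\mathbf g\sim N(0,I_n)$. If $\mathbb E\max_{u\in U}\langle\mathbf g,u\rangle\le\sqrt m-r$ with $r>1$, then $\ker A$ meets $U$ with probability at most $e^{-(r-1)^2/2}$.

We apply Gordon's theorem through a Lagrange multiplier bound, in the manner of [7]. For a Lipschitz function $f:\mathbb R\to\mathbb R$, put
$$\phi(f)=\mathbb E\max_{v\in\mathbb R}\big(2gv-v^2-2f(v)\big).$$
Completing the square gives $\phi(f)=1+t^2$ for $f(v)=\pm tv$, and $\phi(f)=q(u)$ for $f(v)=u|v|$ with $u\ge0$.

**Lemma 5.** *Fix $\gamma>0$. Suppose that $f_1,\dots,f_n$ are deterministic Lipschitz functions with $\sum_i\phi(f_i)\le(\delta-3\gamma)n$. Then w.h.p. every $w\in\ker A$ with $\|w\|_2^2=m$ satisfies $\sum_if_i(w_i)>\gamma n$.*

*Proof.* Let $V=\{w:\|w\|_2^2=m,\ \sum_if_i(w_i)\le\gamma n\}$. We may assume that $V$ is nonempty. For $w\in V$,
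$$2\langle\mathbf g,w\rangle\le m+2\gamma n+\sum_i\big(2g_iw_i-w_i^2-2f_i(w_i)\big).$$
Maximizing each summand separately gives $\mathbb E\max_{w\in V}\langle\mathbf g,w\rangle\le m-(\gamma/2-o(1))n$. Apply Gordon's theorem to $V/\sqrt m$ with $r=\gamma\sqrt n/3$. ∎

*Proof of Theorem 2.* Define the following positive constants, which depend only on $\delta$ and $\omega$:
$$\gamma_1=\frac{(1-\mu)(q(t)-q(\omega t))}4,\qquad\beta=\min\Big\{\frac\mu2,\ \frac{\gamma_1^2}{4t^2(\omega-1)^2}\Big\},\qquad b=\frac1\beta,$$
$$\gamma_2=t\beta\,\mathbb E(g-b)_+,\qquad\varepsilon=\frac{\min\{\gamma_1,\gamma_2\}}{1+t^2}.$$

**The second program.** Take $f_i(v)=t\sigma_iv$ for $i\in K$, and $f_i(v)=\omega t|v|$ otherwise. By (7) with $u=\omega t$, Lemma 5 applies with $\gamma=\gamma_1$. By homogeneity and $m\le n$, w.h.p. every nonzero $w\in\ker A$ satisfies
$$D_\sigma(w)+(\omega-1)\|w_{K^c}\|_1>\frac{\gamma_1}t\sqrt n\,\|w\|_2\ge(\omega-1)\sqrt{4\beta n}\,\|w\|_2 .$$
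By (2), it remains to prove that $|K\setminus L|\le2\beta n$ w.h.p.

**The first program.** If $k<\beta n$, then (T) gives $L=K$ w.h.p. Otherwise, since the algorithm commutes with scaling, we may scale $x$ so that its $\lceil\beta n\rceil$-th smallest nonzero magnitude is $b$. Then at least $\beta n$ nonzero entries have magnitude at most $b$, and at most $\beta n$ have magnitude less than $b$.

Take $f_i(v)=t(|x_i+v|-|x_i|)$. For $i\notin K$ we have $\phi(f_i)=q(t)$. For $i\in K$ we have both $f_i(v)\ge t\sigma_iv$ and $f_i(v)\ge-t\sigma_iv-2t|x_i|$. Therefore
$$\phi(f_i)\le\mathbb E\min\big\{(g-t\sigma_i)^2,\ (g+t\sigma_i)^2+4t|x_i|\big\}=1+t^2-4t\,\mathbb E(g-|x_i|)_+ .$$
The equality holds because the second term in the minimum equals the first plus $4t(\sigma_ig+|x_i|)$, and $g$ is symmetric. By (7) with $u=t$,
$$\sum_i\phi(f_i)\le n\big[\delta+\varepsilon(1+t^2)-4\gamma_2\big]\le(\delta-3\gamma_2)n.$$

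Lemma 5 shows that w.h.p. $\|x+w\|_1>\|x\|_1$ for every $w\in\ker A$ of Euclidean length $\sqrt m$. But the ℓ₁ norm is at most $\|x\|_1$ on the whole segment from $x$ to $\hat x$. Hence $\|\hat x-x\|_2<\sqrt m$, and so $\|\hat x-x\|_1\le n$. Now (1) gives $|K\setminus L|\le\beta n+n/b=2\beta n$. ∎

**Remark.** As in [1, 3], the proved gains are far smaller than those observed for Gaussian signals. The gain in Theorem 2 contains the Gaussian tail factor $\mathbb E(g-1/\beta)_+$. It is therefore consistent with simulations that show no visible improvement for constant magnitudes.
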